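\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\Rbar}{\bar{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Segre}{\operatorname{Segre}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\divv}{\operatorname{div}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title[The Segre factorisation in explicit $n$-descent]%
{A short proof of the Segre factorisation\\ in explicit $n$-descent}
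\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cremona, Fisher, O'Neil, Simon and Stoll gave a method for writing
elements of the $n$-Selmer group of an elliptic curve as curves of
degree~$n$ in~$\PP^{n-1}$. It rests on their theorem that an explicit map
from an $n$-covering to~$\PP^{n^2-1}$ becomes, after projection to a
hyperplane, the Segre product of the degree~$n$ embedding and its dual.
We give a short, self-contained proof of this theorem. The main step is to
evaluate the osculating hyperplane at a point on the $n$-torsion translates
of that point.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the `Segre embedding method' of Cremona, Fisher, O'Neil,
Simon and Stoll \cite{paperI,paperII,paperIII}. A descent calculation on an
elliptic curve~$E$ over a number field~$K$ produces the elements of the
$n$-Selmer group in algebraic form. To search for rational points, one
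wants the corresponding $n$-coverings $C \to E$ as curves of degree~$n$
in~$\PP^{n-1}$.

The method attaches to each element of $H^1(K,E[n])$ an algebra~$A$ of
dimension~$n^2$ and a map $C \to \PP(A)$, both given by formulae. The main
theorem of~\cite{paperII} says that projecting to the trace zero hyperplane
turns this map into the composite
\[ C \longrightarrow S \times S^\vee \stackrel{\Segre}{\longrightarrow} \PP(A), \]
where $C \to S$ is the Brauer-Severi diagram of the given element and
$C \to S^\vee$ is its dual. This is Theorem~7.2 there. Theorem~8.1 is the
form it takes when $A \cong \Mat_n(K)$, as happens for Selmer group
elements. (We use the numbering of the arXiv version.) Our aim is to give a
simpler proof of both statements, which appear below as
Theorems~\ref{twisted} and~\ref{master}.

The difficulty lies in an identity on~$E$. Let $f_E : E \to \PP^{n-1}$ be
given by $|n(\oh)|$, and let $f_E^\vee(P)$ be the osculating hyperplane
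at~$P$. The identity reads
\begin{equation} \label{identity}
  f_E(P) \cdot f_E^\vee(P) = \sum_{\oh \neq T \in E[n]} G_T(P) M_T
  \qquad \text{in } \PP(\Mat_n),
\end{equation}
where the matrix $M_T$ describes translation by~$T$, and the $G_T$ are the
functions that define the Weil pairing. The only earlier proof known to us
is in \cite[Section~6]{paperII}. There a rank~$1$ matrix is normalised by
dividing by its trace. The matrix in~\eqref{identity} has trace zero, so it
is first placed in a family parametrised by~$E^n$. An $n$-variable identity
is then established, using commutators, a degree count and restriction to
the diagonal to determine the multiplicities in a divisor on~$E^n$. Finally
this identity is extended across its poles and specialised at
$(P,\oh,\dots,\oh)$.

None of these steps is needed if one compares the coefficients of the~$M_T$
with each other. The coefficient of~$M_T$ on the left of~\eqref{identity}
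vanishes when $P-T$ lies on the osculating hyperplane at~$P$. That
hyperplane meets~$E$ only at $P$ and $P-nP$. So for $T \neq \oh$ the
condition is $nP = T$, which also describes the zeros of~$G_T$. The
constants are fixed by putting $P = \oh$. This argument is
Lemma~\ref{key}, and it replaces Lemmas 6.3--6.5 of~\cite{paperII}. It also
shows that the $M_T$ are a basis of the matrix algebra, and hence that $A$
is central simple, two facts that \cite{paperII} imports
from~\cite{paperI}.

The remaining ingredients are not new. The formula we use to define~$M_T$
is the usual action of the theta group; see \cite[\S23]{Mumford},
\cite[Section~1.6]{paperI} or \cite[Section~1]{Stoll}. The constructions in
Section~\ref{background}, the use of traces to extract coefficients, and
the passage from $E$ to~$C$ by twisting are taken from
\cite{paperI,paperII}. We prove what we need of them, so that no result of
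those papers is assumed. We do not discuss the quadrics defining~$C$
in~$\PP(A)$, or algorithms for finding an isomorphism $A \cong \Mat_n(K)$,
since the theorems do not depend on them.

\section{Background and overview} \label{background}

Let $n \ge 2$, and let $K$ be a perfect field of characteristic not
dividing~$n$, for instance a number field. We write $G_K$ for the Galois
group of~$\Kbar/K$. Let $E/K$ be an elliptic curve, and fix a local
parameter $t \in K(E)$ at its origin~$\oh$. (The choice in~\cite{paperII}
is $t = x/y$.) All points are taken over~$\Kbar$, and $T$, $T'$, $T_1$,
$T_2$ denote points of~$E[n]$. We use the basic theory of divisors on~$E$,
as in \cite[Chapter~III]{Silverman}.

Put $F_\oh = G_\oh = 1$. For $T \neq \oh$ let $F_T, G_T \in \Kbar(E)$ be
the functions with the following divisors and leading terms at~$\oh$:
\begin{align*}
  \divv(F_T) &= n(T) - n(\oh),        & F_T &= t^{-n} + \cdots, \\
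  \divv(G_T) &= [n]^*(T) - [n]^*(\oh), & G_T &= \tfrac{1}{n} t^{-1} + \cdots.
\end{align*}
Since these conditions determine them, they depend $G_K$-equivariantly
on~$T$. The Weil pairing is defined by
\begin{equation} \label{weil}
  G_T(P+T') = e_n(T',T) \, G_T(P).
\end{equation}
It is bilinear, alternating and non-degenerate
\cite[Section~III.8]{Silverman}. Thus $E[n]$ acts on the $n^2$
functions~$G_T$ through $n^2$ different characters, and so these functions
are linearly independent over~$\Kbar$.

\medskip

Let $\Rbar$ be the algebra of maps $E[n] \to \Kbar$, with basis the
indicator functions~$\delta_T$. The Galois action satisfies
$\sigma(\delta_T) = \delta_{\sigma T}$, and the invariants form a
$K$-algebra~$R$ with $R \otimes_K \Kbar = \Rbar$. Let $H$ be the group of
$G_K$-equivariant maps $\rho : E[n] \times E[n] \to \Kbar^\times$ of the
form
\begin{equation} \label{rho}
  \rho(T_1,T_2) = \frac{\gamma(T_1)\gamma(T_2)}{\gamma(T_1+T_2)}
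  \qquad \text{with } \gamma \in \Rbar^\times.
\end{equation}
We fix such a pair $\rho$, $\gamma$. For $\sigma \in G_K$, the equivariance
of~$\rho$ shows that $\sigma(\gamma)/\gamma$ is a character of~$E[n]$. So
there is a unique $\xi_\sigma \in E[n]$ with
\begin{equation} \label{xi}
  \sigma(\gamma(T)) = e_n(\xi_\sigma,\sigma T) \, \gamma(\sigma T)
  \qquad \text{for all } T.
\end{equation}
The element of $H^1(K,E[n])$ \emph{represented by~$\rho$} is the class of
the cocycle~$\xi$. The corresponding $n$-covering is
$\pi = [n] \circ \phi : C \to E$, where $C$ is a curve over~$K$ and
$\phi : C \to E$ is a $\Kbar$-isomorphism such that
$\sigma(\phi) \circ \phi^{-1}$ is translation by~$\xi_\sigma$. We use
$\phi$ to make $C$ a torsor under~$E$.

Let $f_E : E \to \PP^{n-1}$ be a $K$-morphism given by $|n(\oh)|$. By
definition, a $K$-morphism $f_C : C \to S$ is a \emph{Brauer-Severi diagram
corresponding to~$\xi$} if $\psi \circ f_C = f_E \circ \phi$ for some
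$\Kbar$-isomorphism $\psi : S \to \PP^{n-1}$. Its \emph{dual} sends $P$ to
the osculating hyperplane at~$P$, that is, the hyperplane meeting the curve
there with multiplicity at least $n-1$.

\medskip

Two objects are built from these data. The first is the morphism
\begin{equation} \label{gC}
  g_C : C \longrightarrow \PP(R), \qquad
  P \longmapsto \sum_T \gamma(T)^{-1} G_T(\phi(P)) \, \delta_T,
\end{equation}
where $\PP(R)$ is the space of lines in~$R$. By~\eqref{weil} we have
$\sigma(G_T \circ \phi) = e_n(\xi_\sigma,\sigma T) \, G_{\sigma T} \circ \phi$.
The same root of unity occurs in~\eqref{xi}, so $\sigma$ permutes the terms
of~\eqref{gC}, and $g_C$ is defined over~$K$.

The second is the \emph{obstruction algebra}~$A_\rho$. The quotient
\begin{equation} \label{eps}
  \eps(T_1,T_2) = \frac{F_{T_1+T_2}(P)}{F_{T_1}(P) F_{T_2}(P-T_1)}
\end{equation}
has trivial divisor as a function of~$P$, so it is a non-zero constant.
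Define a bilinear product on~$\Rbar$ by
\begin{equation} \label{product}
  \delta_{T_1} * \delta_{T_2}
    = \eps(T_1,T_2) \rho(T_1,T_2) \, \delta_{T_1+T_2}.
\end{equation}
It preserves~$R$, because $\eps$ and $\rho$ are equivariant. We put
$A_\rho = (R,+,*)$, and write $\varphi_\rho : R \to A_\rho$ for the identity
map of the underlying vector space.

\medskip

Now let $A$ be any central simple $K$-algebra of dimension~$n^2$. The
minimal right ideals and the minimal left ideals of $A \otimes_K \Kbar$ are
the points of Brauer-Severi varieties $S$ and~$S^\vee$ over~$K$; see
\cite[Chapter~X, \S6]{Serre}. A point $J \in S^\vee$ is regarded as the
hyperplane $\{I \in S : JI = 0\}$. There are maps
\begin{align*}
  \Segre &: S \times S^\vee \longrightarrow \PP(A), & (I,J) &\longmapsto I \cap J, \\
  \proj &: \PP(A) \dashrightarrow \PP(A), & a &\longmapsto a - \tfrac{1}{n}\Trd(a) 1_A,
\end{align*}
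where $\Trd$ is the reduced trace. These constructions involve only the
algebra structure, so they are defined over~$K$ and respected by algebra
isomorphisms. For a matrix algebra, $S = \PP^{n-1}$ consists of column
vectors, $S^\vee = (\PP^{n-1})^\vee$ consists of row vectors, and $\Segre$
is the classical embedding that multiplies a column by a row. Extending
scalars to~$\Kbar$, we see that $\Segre$ is a closed embedding for
every~$A$.

Our goal is the formula
\[ \proj \circ \, \varphi_\rho \circ g_C = \Segre \circ \, (f_C \times f_C^\vee). \]
In Section~\ref{matrices} we write down matrices~$M_T$ that multiply
according to~$\eps$. In Section~\ref{forE} we prove~\eqref{identity}. In
Section~\ref{forC} we check that the substitution
$\delta_T \mapsto \gamma(T) M_T$ turns the desired formula
into~\eqref{identity}. Section~\ref{split} treats the case
$A_\rho \cong \Mat_n(K)$.

\section{The Translation Matrices} \label{matrices}

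Let $u$ be a column vector whose entries $u_1 = 1, u_2, \dots, u_n \in K(E)$
are a basis of the Riemann-Roch space $\LL(n(\oh))$, and take $f_E$ to be
the morphism defined by~$u$. The functions $P \mapsto F_T(P) u_i(P-T)$ form
another basis of this space over~$\Kbar$. So we may define
$M_T \in \GL_n(\Kbar)$ by
\begin{equation} \label{MT}
  M_T^{-1} u(P) = F_T(P) \, u(P-T).
\end{equation}
In particular $M_\oh$ is the identity matrix.

\begin{Proposition} \label{mult}
We have $M_{T_1} M_{T_2} = \eps(T_1,T_2) M_{T_1+T_2}$.
\end{Proposition}

\begin{proof}
By \eqref{MT} and~\eqref{eps},
\begin{align*}
  M_{T_2}^{-1} M_{T_1}^{-1} u(P)
    &= F_{T_1}(P) F_{T_2}(P-T_1) \, u(P-T_1-T_2) \\
    &= \eps(T_1,T_2)^{-1} M_{T_1+T_2}^{-1} u(P),
\end{align*}
and the entries of~$u$ are linearly independent.
\end{proof}

\section{The Rank One Identity for $E$} \label{forE}

In this section we work over~$\Kbar$. The hyperplane sections of~$f_E$ are
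the effective divisors of degree~$n$ with sum~$\oh$. So at every point~$P$
there is exactly one osculating hyperplane $f_E^\vee(P)$, and it cuts out
\begin{equation} \label{osc}
  (n-1)(P) + (P-nP).
\end{equation}
The map $f_E^\vee$ is a morphism, since $f_E^\vee(P)$ is the unique solution
up to scalars of $n-1$ linear equations whose coefficients (the Taylor
coefficients of~$f_E$ at~$P$) are locally regular in~$P$. For $P = \oh$ the
divisor~\eqref{osc} is $n(\oh)$, and as $u_1 = 1$ this gives
$f_E^\vee(\oh) = (1:0:\dots:0)$. We may therefore represent $f_E^\vee$ by a
row vector~$v$ of rational functions, regular at~$\oh$, with
\[ v(\oh) = (1,0,\dots,0). \]

\begin{Theorem} \label{rankone}
The matrices $M_T$ are a basis of $\Mat_n(\Kbar)$, and there is a function
$c \in \Kbar(E)^\times$ such that
\[ u \cdot v = \frac{c}{n} \sum_{T \neq \oh} G_T M_T. \]
\end{Theorem}

Both assertions come from the following lemma.

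\begin{Lemma} \label{key}
There is a function $c \in \Kbar(E)^\times$ such that
\[ v \cdot M_T^{-1} \cdot u =
   \begin{cases} c \, G_T & \text{if $T \neq \oh$,} \\
                 0        & \text{if $T = \oh$.} \end{cases} \]
\end{Lemma}

\begin{proof}
The case $T = \oh$ holds because $P$ occurs in~\eqref{osc}. For the other
case we use the rational function $B(P,Q) = v(P) \cdot u(Q)$ on
$E \times E$. By~\eqref{osc}, its restriction to all but finitely many of
the fibres $\{P\} \times E$ has divisor $(n-1)(P) + (P-nP) - n(\oh)$. Hence
\[ \divv(B) = (n-1)\{Q = P\} + \{Q = P-nP\} - n\{Q = \oh\} + D \times E \]
for some divisor $D$ on~$E$. (The three curves in braces are graphs, so they
meet the fibres transversally, and their multiplicities can be read off on
a general fibre. Any other component is a fibre.)

Let $T \neq \oh$ and substitute $Q = P-T$. The three equations in braces
become $T = \oh$, $nP = T$ and $P = T$, so the three curves pull back to the
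divisors $0$, $[n]^*(T)$ and~$(T)$. The function $b_T(P) = B(P,P-T)$
therefore satisfies
\[ \divv(b_T) = [n]^*(T) - n(T) + D, \qquad
   b_T(\oh) = v(\oh) \cdot u(-T) = 1. \]
It follows that $F_T b_T / G_T$ has divisor $[n]^*(\oh) - n(\oh) + D$ and
leading term $n t^{1-n}$ at~$\oh$. Neither depends on~$T$, so
$c = F_T b_T / G_T$ does not depend on~$T$. Finally,
$v \cdot M_T^{-1} \cdot u = F_T b_T$ by~\eqref{MT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rankone}]
Suppose that $\sum_T x_T M_T^{-1} = 0$ with $x_T \in \Kbar$. The lemma gives
$\sum_{T \neq \oh} x_T G_T = 0$. Thus $x_T = 0$ for $T \neq \oh$, and then
also $x_\oh = 0$. By Proposition~\ref{mult}, $M_T^{-1}$ is a non-zero
multiple of~$M_{-T}$. So the $n^2$ matrices~$M_T$ are a basis.

Left multiplication by~$M_T$ on $\Mat_n(\Kbar)$ has trace $n \Tr(M_T)$. It
takes each basis vector $M_{T'}$ to a multiple of~$M_{T+T'}$, so
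$\Tr(M_T) = 0$ for $T \neq \oh$. Consequently the coefficient of~$M_T$ in
any matrix~$X$ is $\frac{1}{n} \Tr(M_T^{-1} X)$. For $X = u \cdot v$ this is
$\frac{1}{n} \, v \cdot M_T^{-1} \cdot u$, which is given by the lemma.
\end{proof}

\begin{Remark}
Over~$\CC$ the lemma can be checked independently with the Weierstrass
function~$\sigma$. Lift $T \neq \oh$ to $\omega/n$, where $\omega$ is a
period with quasi-period~$\eta$. Up to constants independent of~$T$,
\[ F_T(z) = e^{\eta z}
     \left( \frac{\sigma(z-T)}{\sigma(z)\sigma(-T)} \right)^{\!n},
   \qquad
   G_T(z) = e^{\eta z} \frac{\sigma(nz-T)}{\sigma(nz)\sigma(-T)}. \]
The osculating hyperplane at~$z$ corresponds to the elliptic function
$\ell_z(w) = \sigma(w-z)^{n-1} \sigma(w+(n-1)z) / \sigma(w)^n$. Cancelling
factors gives $F_T(z) \, \ell_z(z-T) = G_T(z) \, \sigma(nz)/\sigma(z)^n$.
\end{Remark}

\section{The Segre Factorisation for an $n$-Covering} \label{forC}

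We return to $\rho$, $\gamma$, $\xi$ and $\phi : C \to E$ as in
Section~\ref{background}.

\begin{Theorem} \label{twisted}
Let $\rho \in H$ have associated $n$-covering $\pi : C \to E$. Then $A_\rho$
is a central simple $K$-algebra. If $S$ and $S^\vee$ are its varieties of
minimal right and left ideals, then there are $K$-morphisms $f_C : C \to S$
and $f_C^\vee : C \to S^\vee$ with the following properties.
\begin{enumerate}
\item The map $\proj$ is defined at every point of $\varphi_\rho(g_C(C))$,
and there is a commutative diagram
\[ \xymatrix@C=3.5em{
   C \ar[r]^-{f_C \times f_C^\vee} \ar[d]_{g_C}
     & S \times S^\vee \ar[r]^-{\Segre} & \PP(A_\rho) \\
   \PP(R) \ar[rr]^-{\varphi_\rho} & & \PP(A_\rho) \ar@{-->}[u]_{\proj} } \]
\item The morphism $f_C$ is a Brauer-Severi diagram corresponding to the
element of $H^1(K,E[n])$ represented by~$\rho$, and $f_C^\vee$ is its dual.
\end{enumerate}
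\end{Theorem}

\begin{proof}
Consider the linear map
\[ \beta : A_\rho \otimes_K \Kbar \longrightarrow \Mat_n(\Kbar), \qquad
   \delta_T \longmapsto \gamma(T) M_T. \]
It is bijective by Theorem~\ref{rankone}. By Proposition~\ref{mult},
\eqref{rho} and~\eqref{product},
\[ \beta(\delta_{T_1}) \beta(\delta_{T_2})
   = \gamma(T_1) \gamma(T_2) \eps(T_1,T_2) M_{T_1+T_2}
   = \beta(\delta_{T_1} * \delta_{T_2}). \]
So $\beta$ is an isomorphism of algebras, and $A_\rho$ is central simple.
Let $\psi : S \to \PP^{n-1}$ and $\psi^\vee : S^\vee \to (\PP^{n-1})^\vee$
be the $\Kbar$-isomorphisms induced by~$\beta$, and put
\[ f_C = \psi^{-1} \circ f_E \circ \phi, \qquad
   f_C^\vee = (\psi^\vee)^{-1} \circ f_E^\vee \circ \phi. \]

Since $\beta$ respects $\Segre$ and $\proj$, we may check~(i) after
identifying $A_\rho \otimes_K \Kbar$ with $\Mat_n(\Kbar)$ by~$\beta$, and
$C$ with~$E$ by~$\phi$. The top row then becomes $u \cdot v$. The factors
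$\gamma(T)$ cancel, so $\varphi_\rho \circ g_C$ becomes
$M_\oh + \sum_{T \neq \oh} G_T M_T$. This map avoids the centre of
projection~$M_\oh$, because the $G_T$ with $T \neq \oh$ have no common zero.
As $\Tr(M_T) = 0$ for $T \neq \oh$, its projection is
$\sum_{T \neq \oh} G_T M_T$. By Theorem~\ref{rankone} the two morphisms to
$\PP(\Mat_n)$ agree on a dense open set, hence everywhere. This proves~(i).

The maps $g_C$, $\varphi_\rho$ and $\proj$ are defined over~$K$, and so is
the closed embedding $\Segre$. Therefore (i) forces $f_C$ and $f_C^\vee$ to
be defined over~$K$. Now $\psi \circ f_C = f_E \circ \phi$ says that $f_C$
is a Brauer-Severi diagram corresponding to~$\xi$. Its dual is~$f_C^\vee$,
since $\psi^\vee$ is the map on hyperplanes induced by~$\psi$. This
proves~(ii).
\end{proof}

\section{Recovering $C$ in $\PP^{n-1}$} \label{split}

By Theorem~\ref{twisted}, the element represented by~$\rho$ has trivial
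obstruction, meaning that $S \cong \PP^{n-1}$ over~$K$, exactly when
$A_\rho \cong \Mat_n(K)$. In this case we obtain the `master diagram'
of~\cite{paperII}.

\begin{Theorem} \label{master}
Let $\rho \in H$ have associated $n$-covering $\pi : C \to E$, and let
$\tau_\rho : A_\rho \to \Mat_n(K)$ be any isomorphism of $K$-algebras. Then
there are $K$-morphisms $f'_C : C \to \PP^{n-1}$ and
${f'_C}^\vee : C \to (\PP^{n-1})^\vee$ with the following properties.
\begin{enumerate}
\item There is a commutative diagram
\[ \xymatrix@C=3.5em{
   C \ar[r]^-{f'_C \times {f'_C}^\vee} \ar[d]_{g_C}
     & \PP^{n-1} \times (\PP^{n-1})^\vee \ar[r]^-{\Segre} & \PP(\Mat_n) \\
   \PP(R) \ar[r]^-{\varphi_\rho} & \PP(A_\rho) \ar[r]^-{\tau_\rho}
     & \PP(\Mat_n) \ar@{-->}[u]_{\proj} } \]
\item The morphism $f'_C$ is a Brauer-Severi diagram corresponding to the
element of $H^1(K,E[n])$ represented by~$\rho$, and ${f'_C}^\vee$ is its
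dual.
\end{enumerate}
\end{Theorem}

\begin{proof}
Compose the maps $f_C$ and $f_C^\vee$ of Theorem~\ref{twisted} with the
$K$-isomorphisms $S \cong \PP^{n-1}$ and $S^\vee \cong (\PP^{n-1})^\vee$
induced by~$\tau_\rho$. Both properties carry over, because an algebra
isomorphism respects $\Segre$, $\proj$ and duality.
\end{proof}

In concrete terms, represent $\tau_\rho(\varphi_\rho(g_C(P)))$ by a matrix,
and subtract the scalar matrix with the same trace. What remains has
rank~$1$. Each of its non-zero columns gives the point $f'_C(P)$, and each
of its non-zero rows gives the osculating hyperplane there.

\begin{thebibliography}{9}

\bibitem{paperI}
J.E.~Cremona, T.A.~Fisher, C.~O'Neil, D.~Simon and M.~Stoll,
\emph{Explicit $n$-descent on elliptic curves, I. Algebra},
J. reine angew. Math. \textbf{615} (2008), 121--155; arXiv:math/0606580.

\bibitem{paperII}
J.E.~Cremona, T.A.~Fisher, C.~O'Neil, D.~Simon and M.~Stoll,
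\emph{Explicit $n$-descent on elliptic curves, II. Geometry},
J. reine angew. Math. \textbf{632} (2009), 63--84; arXiv:math/0611606.

\bibitem{paperIII}
J.E.~Cremona, T.A.~Fisher, C.~O'Neil, D.~Simon and M.~Stoll,
\emph{Explicit $n$-descent on elliptic curves, III. Algorithms},
Math. Comp. \textbf{84} (2015), 895--922; arXiv:1107.3516.

\bibitem{Mumford}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Serre}
J.-P.~Serre, \emph{Local fields}, Graduate Texts in Mathematics~67,
Springer, 1979.

\bibitem{Silverman}
J.H.~Silverman, \emph{The arithmetic of elliptic curves},
Graduate Texts in Mathematics~106, Springer, 1986.

\bibitem{Stoll}
M.~Stoll, \emph{Descent on elliptic curves}, lecture notes, 2006;
arXiv:math/0611694.

\end{thebibliography}

\end{document}
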